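# On a measure for nonlinearity in a time series with asymptotically optimal discrimination power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical comparisons have shown that the best statistic for detecting nonlinearity changes from one data source to the next. We prove that this ambiguity disappears in the limit of high significance. An explicit function of the ranks of the data gives a test with guaranteed size for Gaussian linear processes with a regular spectrum, observed through an arbitrary strictly monotonic function. On every stationary ergodic source with a continuous distribution, its error exponent is at least that of any other valid test, including tests tailored to the source. For Kolmogorov systems we calculate the exponent, and with it the least amount of data that any test needs. We also show that this exponent can become unattainable if arbitrary spectra are admitted.

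## I. Introduction

Before an irregular signal is interpreted in terms of nonlinear dynamics, one should exclude that it is just filtered Gaussian noise distorted by the measurement. The usual procedure compares some measure of nonlinearity on the data and on surrogate data [1,2]. Schreiber and Schmitz [3] studied by simulation which measure should be used. They compared two statistics derived from the correlation sum, a prediction error, a third order autocovariance, and time reversal asymmetry. The ranking changed with the example, and they recommended statistics with good overall performance. Later work has added further measures [4], studied the validity of the surrogates [5], and given consistent tests for undistorted Gaussian processes [6]. To our knowledge, no statistic has been proved optimal for this problem, nor has the best attainable performance been determined.

In this paper we settle both questions in the limit of small size $\alpha$, which is the setting of Hoeffding and Bahadur [7]. We construct a single measure $t$ which, to leading exponential order, is outperformed by no valid test on any stationary ergodic source with a continuous distribution. For Kolmogorov systems it needs asymptotically $\ln(1/\alpha)/D$ data points, with an explicit constant $D$, and no test needs fewer.

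Several ingredients are known. Comparing the full redundancy of a signal with its linear counterpart is the idea of Paluš and coworkers [8]. Ryabko and Astola [9] test against the code length of a universal compressor, and Ryabko [10] has shown this to be asymptotically optimal for the null hypothesis of fair coin tosses. Division by a maximized null likelihood is also the principle of Ref. [11]. Optimal exponents for general composite null hypotheses have recently been characterized for independent observations [12,13]. None of these optimality results covers the present null hypothesis, which consists of dependent processes and contains two unknown functions, the spectrum and the measurement function. Since the latter is arbitrary, the ordinary maximized likelihood is infinite. Our main step is to replace it by a bound on the probability of the ranks, and to prove that nothing is lost in the exponent, even against tests which use more than the ranks.

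## II. Testing for nonlinearity at a guaranteed size

The null hypothesis for the data $x_1,\dots,x_N$ is $x_n=h(y_n)$, where $h$ is any strictly increasing function and $y$ is a stationary Gaussian process with zero mean and power spectrum $S$. Decreasing $h$ are included by the symmetry $y\to-y$. Integrals without limits denote averages over the frequency $\omega\in[-\pi,\pi]$, so that $\langle y_n^2\rangle=\int S$. We admit the set $\mathcal S$ of all spectra with

$$1\le S\le\kappa,\qquad |S(\omega)-S(\omega')|\le k|\omega-\omega'|. \tag{1}$$

Since $h$ absorbs the scale of $y$, the number $\kappa\ge1$ only limits the dynamic range. The number $k\ge1$ limits the coherence time; long coherence times were set aside in Ref. [3] as well. Both numbers may grow with $N$. Every stationary invertible ARMA process is included once they are large enough.

We write $\Sigma$ for the covariance matrix of $(y_1,\dots,y_N)$, $A=\Sigma^{-1}$, and $q_S$ for the Gaussian density. The eigenvalues of $\Sigma$ lie in $[1,\kappa]$.

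A test has *size* $\alpha$ if it rejects with probability at most $\alpha$ under each of these processes. Its *power* $\beta$ is the probability of rejection for the actual source. Competing tests may be randomized and may be designed with full knowledge of the source. In particular, every surrogate data test with correct size is a competitor, whatever statistic it uses.

The source is always taken to be stationary and ergodic with a continuous distribution function $F$, so that $u_n=F(x_n)$ is uniform on $[0,1]$. Let $I_N$ be the relative entropy of $(u_1,\dots,u_N)$ with respect to the uniform distribution on the cube. It is superadditive, so the redundancy per sample

$$I=\lim_N I_N/N=\sup_N I_N/N\in[0,\infty] \tag{2}$$

exists. If $I<\infty$, the vector $u$ has a density $p$, and $N^{-1}\ln p(u)\to I$ almost surely by Barron's theorem [14].

## III. A rank-based measure of nonlinearity

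Let $r=(r_1,\dots,r_N)$ be the ranks of the data, with any ties broken by time order. The measure compares two descriptions of $r$.

**1. Nonlinear description.** For $M=2^l$, form the symbols $s_n=\lceil Mr_n/N\rceil$, and let $N_i$ count the occurrences of symbol $i$. Let $\nu_n$ count the earlier times which were preceded by the same $m$ symbols as time $n$, and let $\nu_n'$ count those among them which carried the symbol $s_n$. Laplace's predictor assigns to the symbol sequence the probability

$$\mathcal L_{lm}=M^{-m}\prod_{n>m}\frac{\nu_n'+1}{\nu_n+M}.$$

We average over resolutions and embedding dimensions, as in Ref. [15]:

$$R(r)=\sum_{l,m\ge1,\ 2^{lm}\le N}\frac{\mathcal L_{lm}}{l(l+1)\,m(m+1)\prod_iN_i!},\qquad t^{\rm NL}=\frac1N\ln[N!\,R(r)]. \tag{3}$$

Each symbol sequence that occurs comes from $\prod_iN_i!$ rank vectors. Hence $\sum_rR(r)\le1$.

**2. Linear description.** Let $z\in\mathbb R^N$ run over the vectors with ranks $r$, that is, over all monotonic rescalings of the data. Denote the sorted entries by $z_{(j)}$ and their spacings by $\delta_j=z_{(j+1)}-z_{(j)}$. Put

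$$t^{\rm LIN}=\frac1N\max_{S\in\mathcal S,\ z}\Big[\ln q_S(z)+\sum_{j=1}^{N-1}\ln(N\delta_j)\Big]. \tag{4}$$

The spacings stand in for the Jacobian of the rescaling, as in maximum spacing estimation [16].

The measure and the test are

$$t=t^{\rm NL}-t^{\rm LIN}-\frac1N\ln\big(N\sqrt{2\pi\kappa}\big),\qquad\text{reject if } t\ge\frac1N\ln\frac1\alpha. \tag{5}$$

No surrogates are required, and no embedding parameters or length scales have to be chosen.

We collect the basic properties of the two terms. By the ergodic theorem the empirical distribution function of the $u_n$ converges uniformly, so that almost surely

$$\max_n|r_n/N-u_n|\to0. \tag{6}$$

Thus the word frequencies of $s_n$ tend to the word probabilities of $\lceil Mu_n\rceil$. Writing $\mathcal L_{lm}$ in factorials and using Stirling's formula gives $N^{-1}\ln\mathcal L_{lm}\to-H_{lm}$, where $H_{lm}$ is the entropy of such a symbol given its $m$ predecessors. Also $N^{-1}\ln(N!/\prod_iN_i!)\to\ln M$. Relative entropy is the supremum of its values on dyadic partitions, so exchanging suprema in Eq. (2) gives $I=\sup_{l,m}(\ln M-H_{lm})$. Therefore

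$$\liminf t^{\rm NL}\ge I\quad\text{almost surely}. \tag{7}$$

For $I<\infty$ put $\rho=\ln p(u)-Nt^{\rm NL}$. Since $N!R$ integrates to at most one over the cube, $\langle e^{-\rho}\rangle\le1$. Together with Eq. (7) and Barron's theorem this gives

$$\rho/N\to0,\qquad t^{\rm NL}\to I\qquad\text{in probability}. \tag{8}$$

The maximum in Eq. (4) exists because $\mathcal S$ is compact and the bracket tends to $-\infty$ when $z$ diverges or a spacing vanishes. Optimality with respect to the scale of $z$ implies

$$z^TAz=N-1,\qquad \|z\|^2\le\kappa N. \tag{9}$$

With $j^*=\min(j,N-j)$, the sum $\sum_jj^*\delta_j$ is the total distance of the $z_n$ from their median, which is at most $N\sqrt\kappa$. By concavity of the logarithm, for any set $B$ of indices,

$$\sum_{j\in B}\ln(N\delta_j)\le|B|\ln\frac{N\sqrt\kappa}{|B|}+\sum_{j\in B}\ln\frac N{j^*}. \tag{10}$$

For fixed $\kappa$ this shows that $t^{\rm LIN}$ is bounded above. It also shows that the spacings with $j^*\le\theta N$ contribute at most $O(\theta\ln(1/\theta))$ to it.

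## IV. Implementation and results

The term $t^{\rm NL}$ is obtained by counting. For given $S$, Eq. (4) is a concave maximization. The maximum over $S$ has to be global, but it can be reduced to a finite search. Here and below, $C$ denotes absolute constants.

By the standard covering bound for Lipschitz functions [17], $\mathcal S$ contains an $\epsilon$-net in the maximum norm with at most $\exp\{C[k/\epsilon+\ln(2\kappa/\epsilon)]\}$ elements, for $\epsilon\le1$. If $|S-S'|\le\epsilon$, each of the two covariance matrices is at most $1+\epsilon$ times the other. At the optimum, Eq. (9) then gives

$$\ln q_{S'}(z)\ge\ln q_S(z)-N\epsilon. \tag{11}$$

Maximizing over the net and adding $\epsilon$ thus gives an upper bound on $t^{\rm LIN}$ which exceeds it by at most $\epsilon$. All theorems below remain true for this version if $\epsilon\to0$. For $k=1/\epsilon=\sqrt{\ln N}$ and $\kappa\le N$, the number of concave problems is polynomial in $N$.

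### Size

**Theorem 1.** *The test (5) has size $\alpha$ for every $N\ge2$ and all $k,\kappa\ge 1$.*

*Proof.* Under the null hypothesis, $x$ and $y$ have the same ranks. Fix $S$ and $r$. Arrange the components of $y$ in the order prescribed by $r$ and take successive differences. These have a Gaussian density $f(\delta)$, and the probability $Q(r)$ of the ranks $r$ is the integral of $f$ over the positive orthant. Integrating out a common shift of the components gives

$$f(\delta)=\sqrt{2\pi/\mathbf 1^TA\mathbf 1}\ \max_z q_S(z)\le\sqrt{2\pi\kappa/N}\ \max_z q_S(z),$$

where $z$ runs over the vectors with these differences.

Let $\delta^*$ maximize $f(\delta)\prod_j\delta_j$ on the orthant. There $\partial_j\ln f=-1/\delta_j^*$, and since $\ln f$ is concave,

$$f(\delta)\le f(\delta^*)\exp\sum_j(1-\delta_j/\delta_j^*).$$

Integration yields $Q(r)\le e^{N-1}f(\delta^*)\prod_j\delta_j^*$. (Bounds of this type are known for volumes of polyhedra [18].) With $N!\le eN^{N+1/2}e^{-N}$ we obtain

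$$N!\,Q(r)\le N\sqrt{2\pi\kappa}\;e^{Nt^{\rm LIN}}.$$

Hence $e^{Nt}\le R(r)/Q(r)$ and $\langle e^{Nt}\rangle\le1$. Markov's inequality completes the proof. ∎

### Comparison with all other tests

**Theorem 2.** *Let $k=o(N)$. Suppose either that $\kappa$ is fixed, or that $\kappa=o(N/\ln^2N)$ and $I<\infty$. Let $0<c<c'$, and take any sequence of competing tests of size $e^{-c'N}$. Then the probability that the competitor rejects, while the test (5) with $\alpha=e^{-cN}$ does not, tends to zero.*

Since $c$ can be arbitrarily close to $c'$, any power reached by a competitor is reached by $t$ with the same exponent. For fixed $\kappa$, no condition is added on the source.

For the proof we show that the maximum in Eq. (4), which fits $N$ numbers and a spectrum to the data, is nearly reproduced by a mixture of null processes chosen before the data are seen. Put

$$\Delta=N\big[(k/N)^{1/2}+(\kappa\ln^2N/N)^{1/4}\big].$$

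**Lemma.** *Let $N$ be large, $k\le N$, and $\kappa\le N/\ln^2N$. There are functions $\mu\ge0$ and $\Lambda>0$, defined almost everywhere on the unit cube, with $\Lambda$ depending only on the sorted values of $u$, such that:*

*(a) $\int_{[0,1]^N}\varphi\,\mu\,du\le\alpha'$ whenever $\varphi(u)$ is the rejection probability of a test of size $\alpha'$ applied to $x_n=F^{-1}(u_n)$;*

*(b) $\mu(u)\ge\Lambda(u)\exp(Nt^{\rm LIN}-C\Delta)$;*

*(c) $\int_{[0,1]^N}\Lambda^{-1/2}du\le e^{C\Delta}$.*

*Proof.* Let $b=\lceil(N\ln^2N/\kappa)^{1/4}\rceil$, $\ell=\lceil N/b\rceil$, and $\eta=N^{-2}$. Divide the ranks into $J\le3\ell$ consecutive blocks with sizes $n_i\le b$, such that the $\ell$ lowest and the $\ell$ highest ranks are blocks by themselves. Note that $J\ln N\le C\Delta$ and $b\sqrt{\kappa N}\le2\Delta$.

Draw independently and uniformly:

- a spectrum $S'$ from the net with $\epsilon=\sqrt{k/N}$;
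- $J-1$ points in $[0,1]$, which cut it into intervals $V_1<\dots<V_J$;
- nonoverlapping intervals $Y_1<\dots<Y_J$ of positive length with endpoints in $\eta\mathbb Z\cap[-2N,2N]$.

There are at most $e^{C\Delta}$ choices for $S'$ and the $Y_i$. Let $g$ map each $V_i$ linearly and increasingly onto $Y_i$. Define $\mu(u)$ as the average of

$$q_{S'}\big(g(u_1),\dots,g(u_N)\big)\prod_ng'(u_n). \tag{12}$$

By changing $g$ in small neighborhoods of the cuts and of $0$ and $1$, we can make it a piecewise smooth increasing bijection onto $\mathbb R$. Expression (12) then becomes the density of $u$ under the null process with $h=F^{-1}\circ g^{-1}$. Shrinking the neighborhoods and applying Fatou's lemma proves (a).

Let $\Lambda$ be the product of the $J-1$ gaps in the sorted $u_n$ which separate consecutive blocks. The gaps between uniform points have a Dirichlet distribution, so the integral in (c) equals

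$$\frac{\pi^{(J-1)/2}\,\Gamma(N+1)}{\Gamma\big(N+1-(J-1)/2\big)}\le[\pi(N+1)]^{J/2}.$$

This proves (c).

For (b), let $(S,z)$ be optimal in Eq. (4). Let the entries of $z$ in block $i$ range from $z_i^-$ to $z_i^+=z_i^-+w_i$. With probability at least $\Lambda e^{-C\Delta}$, one cut falls into each separating gap, $S'$ is within $\epsilon$ of $S$, and

$$Y_i=\big[\lfloor z_i^-\rfloor+(i-1)\eta,\ \lfloor z_i^+\rfloor+i\eta\big]\quad\text{for all } i,$$

where $\lfloor\cdot\rfloor$ rounds down to $\eta\mathbb Z$. We bound the two factors of (12) on this event.

In block $i$ we have $|g(u_n)-z_n|\le w_i+2/N$. The extreme blocks have $w_i=0$. By Eq. (9), the entries of the other blocks have modulus at most $\sqrt{\kappa N/\ell}$, so that $\sum_iw_i\le2\sqrt{\kappa b}$. Hence

$$\|g(u)-z\|\le\sqrt b\sum_iw_i+2/\sqrt N\le3b\sqrt\kappa\le6\Delta/\sqrt N.$$

The inverse covariance $A'$ belonging to $S'$ has norm at most one, and $z^TA'z\le2N$. With Eq. (11) and $\Delta\le2N$ it follows that $\ln q_{S'}(g(u))\ge\ln q_S(z)-C\Delta$.

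The second factor is $\prod_i(|Y_i|/|V_i|)^{n_i}$. We have $\sum_i|V_i|=1$ and $|Y_i|\ge\max(\eta,w_i)$. The inequality of the arithmetic and geometric means gives

$$\prod_i\Big(\frac{n_i}{|V_i|}\Big)^{n_i}\ge N^N,\qquad\Big(\frac{|Y_i|}{n_i}\Big)^{n_i}\ge\frac{\eta}{en_i}\prod_{j\text{ inside block }i}\delta_j.$$

Each of the remaining $J-1$ spacings is at most $2N$. Thus $\prod_ng'(u_n)\ge N^{-CJ}\prod_j(N\delta_j)$, and (b) follows. ∎

*Proof of Theorem 2.* If $I=\infty$ and $\kappa$ is fixed, Eqs. (7) and (10) give $t\to\infty$, which suffices.

Let $I<\infty$ and $\lambda>0$. For uniform points, the ranks are independent of the sorted values, so (c) implies $\langle e^{-\rho}\Lambda^{-1/2}\rangle\le e^{C\Delta}$. Outside an event of probability at most $P(\rho>\lambda)+e^{-\lambda}$, we therefore have $\rho\le\lambda$ and $1/\Lambda\le e^{4\lambda+C\Delta}$. If in addition the test (5) does not reject, then (b) gives

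$$p(u)=e^{\rho+Nt^{\rm NL}}\le\alpha^{-1}e^{5\lambda+C\Delta}\mu(u).$$

Multiply by the rejection probability of a competitor of size $\alpha'$, integrate, and use (a):

$$P(\text{only the competitor rejects})\le P(\rho>\lambda)+e^{-\lambda}+\frac{\alpha'}{\alpha}\,e^{5\lambda+C\Delta}. \tag{13}$$

Now take $\lambda=(c'-c)N/10$. All three terms vanish, by Eq. (8) and $\Delta=o(N)$. ∎

### The amount of data needed

To calculate the exponent we assume that the data is an observable of a Kolmogorov system. This means that there is a stationary increasing family of $\sigma$-algebras $\mathcal F_n$ which generates all events as $n\to\infty$ and becomes trivial as $n\to-\infty$. Bernoulli systems have this property, and it survives the addition of independent Gaussian noise with a spectral density.

Let $g$ run over the continuous, strictly increasing, piecewise linear functions on $[0,1]$ with zero mean. Let $S_g$ be the spectrum of $g(u_n)$, and let $S$ run over all even measurable functions with values in $[1,\kappa]$. Define

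$$G(g,S)=\int_0^1\ln g'(s)\,ds-\frac12\int\Big[\ln(2\pi S)+\frac{S_g}{S}\Big],\qquad D=I-\sup_{g,S}G(g,S). \tag{14}$$

Let $\Phi$ be the standard normal distribution function. Let $W_m$ be the quadratic Wasserstein distance from the law of $(\Phi^{-1}(u_1),\dots,\Phi^{-1}(u_m))$ to the set of Gaussian laws.

**Theorem 3.** *Consider an observable of a Kolmogorov system. Let $\kappa$ be fixed, $k\to\infty$, and $k=o(N)$.*

*(i) $t\to D$ in probability.*

*(ii) $D\ge W_m^2/(8\kappa m)$ for every $m$. Hence the power at fixed $\alpha$ tends to one unless the source is a rescaled Gaussian process.*

*(iii) Let $0<D<\infty$ and $0<\beta<1$. As $\alpha\to0$, the test (5) has power at least $\beta$ from*

$$N=[1+o(1)]\,\frac{\ln(1/\alpha)}{D} \tag{15}$$

*points on. For any $\epsilon>0$ and small enough $\alpha$, no test of size $\alpha$ reaches this power with $N\le(1-\epsilon)\ln(1/\alpha)/D$.*

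*Proof.* The case $I=\infty$ was dealt with above. For $I<\infty$, statement (i) amounts to $t^{\rm LIN}\to\sup G$, by Eq. (8).

*Step 1: two uniform estimates.* Let $y_n=f(u_n)$ with $f$ continuous and of zero mean. Let $\mathcal V_\theta$ consist of the vectors $c\mathbf 1+v$ with $|c|\le4\sqrt\kappa$, $\|v\|\le4\sqrt{\kappa N}$, and at most $2\theta N$ nonzero entries in $v$. We claim that for each $\epsilon>0$ there is a $\theta>0$ such that, with probability tending to one,

$$\frac{y^TAy}{N}\ge\int\frac{S_f}{S}-\epsilon,\qquad\sup_{v\in\mathcal V_\theta}\frac{|v^TAy|}{N}\le\epsilon\qquad\text{for all }S\in\mathcal S. \tag{16}$$

Since $\|A\|\le1$ and $1/S\le1$, the ergodic theorem shows that the claim is stable under mean square approximation of $y_n$. Following Gordin [19], we approximate $y_n$ by $E[y_n|\mathcal F_{n+m}]-E[y_n|\mathcal F_{n-m}]$ with large $m$. We may thus assume that $y_n$ is bounded, is $\mathcal F_{n+m}$-measurable, and has zero mean given $\mathcal F_{n-m}$. The autocovariances $c_j$ then vanish for $|j|\ge2m$. This approximation also shows that the spectral density $S_f$ exists.

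Choose $K$ with $k\ll K\ll N$. For a lag $j\ge2m$, the products $y_ny_{n-j}$ at times at least $2m$ apart are orthogonal. The sample autocovariance $\hat c_j=N^{-1}\sum_ny_ny_{n-j}$ therefore has mean square $O(1/N)$, uniformly in $j$. The smaller lags converge by ergodicity. Hence $\sum_{|j|\le K}(\hat c_j-c_j)^2\to0$ in probability.

The function $1/S$ has Lipschitz constant at most $k$. By Jackson's theorem there is a cosine polynomial $\psi$ of degree $K$ with $|\psi-1/S|\le Ck/K$. Set the first and last $K$ entries of $y$ to zero, which changes the quadratic forms by $o(N)$, and put $w=\psi*y$. With $\hat y$ the Fourier transform of $y$,

$$y^TAy\ge2w^Ty-w^T\Sigma w=\int(2\psi-\psi^2S)|\hat y|^2=N\sum_{|j|\le K}\psi_j\hat c_j+o(N).$$

The sum $\sum_j\psi_j^2$ is bounded, so the Cauchy–Schwarz inequality lets us replace $\hat c_j$ by $c_j$, uniformly in $S$. Since $\sum_j\psi_jc_j=\int\psi S_f$, the first estimate follows.

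For a fixed vector $w$ with $\|w\|\le8\sqrt{\kappa N}$, split $w^Ty$ according to $n$ modulo $2m$. Each part is a martingale with bounded increments. Azuma's inequality gives $P(|w^Ty|>\epsilon N/2)\le4me^{-\gamma N}$, with $\gamma>0$ independent of $\theta$ and $N$. By discretizing $S$, $c$, and the support and entries of $v$, the vectors $A(c\mathbf 1+v)$ can be covered to any fixed precision $\epsilon'\sqrt N$ with $\exp\{O(\theta\ln(1/\theta))N+o(N)\}$ points. For small $\theta$, a union bound gives the second estimate.

*Step 2: upper bound on $t^{\rm LIN}$.* Every sequence of lengths has a subsequence along which, almost surely, Eq. (16) eventually holds for each rational $\epsilon$ and each $f$ in a countable uniformly dense set. It then holds for every continuous $f$ of zero mean. It suffices to bound the upper limit of $t^{\rm LIN}$ along such a subsequence, for a fixed realization which also obeys Eq. (6).

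For the optimal $z$, the functions $Z_N(s)=z_{(\lceil Ns\rceil)}$ are monotonic with mean square at most $\kappa$. By Helly's theorem we may assume that $t^{\rm LIN}$ tends to its upper limit and that $Z_N\to Z$ pointwise on $(0,1)$. The mean square of $Z$ is at most $\kappa$. For a partition $\theta_0=s_0<s_1<\dots<s_L=1-\theta_0$, concavity and Eq. (10) give

$$\limsup\frac1N\sum_j\ln(N\delta_j)\le\sum_i(s_i-s_{i-1})\ln\frac{Z(s_i)-Z(s_{i-1})}{s_i-s_{i-1}}+O\Big(\theta_0\ln\frac1{\theta_0}\Big).$$

If $Z$ is not strictly increasing, then $t^{\rm LIN}\to-\infty$ and we are done. Otherwise interpolate $Z$ linearly at the $s_i$, continue with unit slope, and write the result as $g+c$ with $g$ of zero mean. Given $\epsilon<1$, take $\theta_0$ so small and the partition so fine that $\|g+c-Z\|_2\le\epsilon$ and the right-hand side above is at most $\int_0^1\ln g'+\epsilon$.

Take $\theta$ from Eq. (16) for $f=g$, and write

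$$z=y+c\mathbf 1+v+e,\qquad y_n=g(u_n),$$

where $v$ is supported on the $\lfloor\theta N\rfloor$ lowest and highest ranks and $e$ on the others. For large $N$ we have $c\mathbf 1+v\in\mathcal V_\theta$. Equation (6) and bounded convergence on $[\theta,1-\theta]$ give $\|e\|\le[\epsilon+o(1)]\sqrt N$. In $z^TAz$ we can thus remove $e$ at a cost $O(\epsilon N)$, drop the nonnegative quadratic term in $c\mathbf 1+v$, and apply Eq. (16):

$$z^TAz/N\ge\int S_g/S-O(\epsilon).$$

Finally, $\det\Sigma$ is a product of linear prediction variances, each at least $\exp\int\ln S$ by the Kolmogorov–Szegő formula [20]. Hence $t^{\rm LIN}\le G(g,S)+O(\epsilon)+o(1)$, with constants depending only on $\kappa$. Now let $\epsilon\to0$.

*Step 3: lower bound on $t^{\rm LIN}$.* Replacing $1/S$ by its Fejér means, we may restrict the supremum in Eq. (14) to spectra for which $1/S$ is a cosine polynomial. Such an $S$ lies in $\mathcal S$ for large $N$. For it,

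$$z^TAz=\max_w\,(2w^Tz-w^T\Sigma w)\le\int\frac{|\hat z|^2}{S},\qquad\frac1N\ln\det\Sigma\to\int\ln S, \tag{17}$$

the latter by Szegő's theorem [20]. Insert $z_n=g(r_n/N)$ into Eq. (4). The bound in Eq. (17) involves only finitely many sample autocovariances, so Eq. (6) and ergodicity give $\liminf t^{\rm LIN}\ge G(g,S)$. This proves (i).

*Step 4: positivity.* Take $g$ and $S$ as in Step 3, and put $D'=I-G(g,S)$. By Eq. (17), the relative entropy of $(g(u_1),\dots,g(u_N))$ with respect to $q_S$ is at most $ND'+o(N)$. Talagrand's inequality [21] states that the squared Wasserstein distance to a Gaussian with covariance at most $\kappa$ is at most $2\kappa$ times the relative entropy.

Cutting an optimal coupling into blocks of length $m$, we find that $(g(u_1),\dots,g(u_m))$ is within $\sqrt{2\kappa mD'}$ of the corresponding marginal of $q_S$. In one dimension the monotonic coupling is optimal, so $\|g-\sigma\Phi^{-1}\|_2\le\sqrt{2\kappa D'}$, where $\sigma^2=\int S\ge1$. The triangle inequality gives $\sigma W_m\le2\sqrt{2\kappa mD'}$. Let $D'\to D$. If all $W_m$ vanish, then $\Phi^{-1}(u_n)$ is a Gaussian process. This proves (ii).

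*Step 5: sample size.* The first part of (iii) follows from (i). For the second, note that independent samples from $F$ satisfy the null hypothesis. Since $u$ has a density, the power at bounded $N$ tends to zero with $\alpha$. If $N\to\infty$ with $N\le(1-\epsilon)\ln(1/\alpha)/D$, apply Theorem 2 with $D<c<c'=D/(1-\epsilon)$. By (i), $P(t\ge c)\to0$, so the power of the competitor tends to zero too. ∎

The exponent has a simple meaning for $I<\infty$ and large dynamic range. The functional $G$ is invariant under $(g,S)\to(\lambda g,\lambda^2S)$, and the best $S$ is $S_g$ clipped to the admitted range. By monotone convergence,

$$\lim_{\kappa\to\infty}D=\inf_g\ln\frac{\sigma_g}{\tilde\sigma_g}. \tag{18}$$

Here $\sigma_g^2=\exp\int\ln S_g$ is the variance of the best linear prediction error for the rescaled signal $g(u_n)$. The quantity $\tilde\sigma_g^2=e^{2h_g}/(2\pi e)$ is its entropy power, with entropy rate $h_g=\int_0^1\ln g'-I$. Thus the optimal measure compares linear with nonlinear predictability, where the latter is measured by entropy and the rescaling is the least favorable one.

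### Examples

The types of data used in Ref. [3] are covered by Theorem 2. Model in-band noise as an independent Gaussian process with innovation variance $\sigma^2>0$, added to a signal of finite variance. The entropy of the sum is at least that of the noise, so $I\le\frac12\ln({\rm Var}\,x/\sigma^2)<\infty$. For a sum of uncoupled tent maps, long delay vectors lie on finitely many hyperplanes. Then $I=\infty$, and for fixed $\kappa$ the test (5) needs only $o(\ln(1/\alpha))$ points, for any fixed number of maps.

The next source shows what the usual measures can miss. Fix $d\ge6$. At each time step, restart with probability $1/L$ by drawing new independent uniform numbers $\gamma_0,\dots,\gamma_{d-1}\in[0,1]$. With $\tau_n$ the time since the last restart and $\xi_n$ independent uniform noise on $[0,1]$, let

$$x_n=u_n=\sum_{i<d}\gamma_i\tau_n^{\,i}+a\xi_n\pmod 1,\qquad 0<a<1. \tag{19}$$

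This is an observable of a Bernoulli system. Any $d$ of its values are independent and uniform, because an integer Vandermonde matrix of full rank maps the uniform distribution on one torus to that on the other. All five measures of Ref. [3] therefore have the same population values as for independent random numbers, for every delay, every length scale, and every embedding dimension below $d$.

On the other hand, every $S_g$ is flat, and the maximum entropy property of the Gaussian gives $\sup G=0$. Hence $D=I\le\ln(1/a)$. With probability at least $(1-1/L)^d$, the $d$th difference of $u_n$ lies in a fixed arc of length $2^da$. For small $a$ the values are thus not independent, so $D>0$ and the power of $t$ tends to one.

The same source shows that a restriction such as Eq. (1) is needed for Eq. (15).

**Theorem 4.** *For the source (19) with $a$ small and $L$ large enough, there is a $c<D$ with the following property. Any test whose size is $e^{-cN}$ for rescaled stationary Gaussian autoregressive processes of all orders has power at most $0.97+o(1)$.*

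*Proof.* Let $y_n=\Phi^{-1}(u_n)$, with periodogram $P_j=N^{-1}|\sum_ny_ne^{2\pi ijn/N}|^2$. For $j\ne0,N/2$, independence of any six values gives the moments $1,2,6$ for $P_j,P_j^2,P_j^3$, as for white Gaussian noise. For $P\ge0$ we have $9(\ln2-P)_+\ge(\ln2-P)(P-3)^2$, and the right-hand side has mean $5\ln2-3$. Hence

$$\Psi=\frac12\sum_{j=0}^{N-1}(\ln2-P_j)_+$$

has mean above $0.025N$ for large $N$. Since $\Psi\le0.35N$, we get $\Psi\ge0.01N$ with probability above $0.04$.

Put $\epsilon=10^{-3}$. Approximate $y$ by a vector $y'$, obtained by dropping the noise, rounding the $\gamma_i$ to multiples of $L^{-2d}$, and clipping $\Phi^{-1}$ at a large level. Before the first restart set $y'_n=0$. The error in $u_n$ modulo one is at most $a+dL^{-2}$ when $\tau_n\le L^2$, and larger $\tau_n$ have probability at most $e^{-L}$. With probability tending to one there are at most $2N/L$ restarts, which leaves $\exp\{O(N\ln L/L)\}$ possible vectors $y'$. For small $a$ and large $L$ there is therefore a fixed list of at most $e^{\epsilon N}$ vectors, one of which is within $\epsilon\sqrt N$ of $y$ with probability at least $1-\epsilon$.

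To each $y'$ on the list assign the circulant covariance matrix with eigenvalue $1/2$ at the frequencies where $P_j(y')<\ln2$, and eigenvalue one elsewhere. Being a positive definite Toeplitz matrix, it belongs to a stationary autoregressive process of order at most $N-1$. Observed through $\Phi$, this process has the density $\exp\{\frac12\sum_j(\ln2-P_j(y))\}$ at $u$, where the sum runs over the selected frequencies.

If $\|y-y'\|\le\epsilon\sqrt N$ and $\|y\|\le2\sqrt N$, then $\sum_j|P_j(y)-P_j(y')|\le5\epsilon N$, and this density is at least $e^{\Psi-3\epsilon N}$. Let $\mu$ be the average of the densities over the list. For large $N$, with probability at least $0.03$, we have both $\mu(u)\ge e^{0.006N}$ and, by Barron's theorem, $p(u)\le e^{(I+0.001)N}$. A test of size $e^{-cN}$ with $c=I-0.004$ rejects on this event with probability at most $e^{-0.001N}$. ∎

## V. Conclusions

The ranking of nonlinearity measures found in Ref. [3] depends on the example. In the limit of high significance this dependence can be removed. The single statistic (5) has guaranteed size at every length and matches the error exponent of every valid test, on every stationary ergodic source with a continuous distribution. For Kolmogorov systems, Eq. (15) gives an absolute standard against which other measures can be rated. Equation (18) agrees with the preference for predictability measures expressed in Ref. [3]. It also shows that the whole predictive distribution matters, and not only the mean squared error.

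These statements concern the leading order in $\ln(1/\alpha)$. The test is conservative, and we have not studied it numerically. We do not claim that it beats a well chosen simple statistic on a short series at $\alpha=0.1$. At fixed size and against very weak alternatives no uniformly best test should be expected, since none exists even for independent data [22]. Finally, Theorem 2 allows the dynamic range to grow almost linearly with $N$, but the value of the exponent has been established only for fixed $\kappa$. Its value for completely unrestricted spectra, where by Theorem 4 it can fall short of $D$, remains open.
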